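# A Short Proof of the Recovery Theorem for Pairwise Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits the exact recovery of $n$ variables in a group of order $M$, when their differences are observed through noisy channels along the edges of a graph. Chen, Suh and Goldsmith proved that maximum likelihood decoding succeeds on every connected graph once a channel divergence $h$, multiplied by the size of the minimum cut, exceeds a constant multiple of $\tau^{\mathrm{cut}}+\log M+\log n$. Here $\tau^{\mathrm{cut}}$ is the growth rate of the number of small cuts. We give a short elementary proof of the stronger bound

$$
\text{probability of error}\;\le\;M^2\exp\left(4\tau^{\mathrm{cut}}-h\cdot\mathsf{mincut}\right).
$$

The proof factors each term of the union bound over label classes, after which only a geometric series remains. We also shorten the proof of the companion theorem for Erdős–Rényi graphs.

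**Index Terms:** pairwise difference, exact recovery, Hellinger divergence, minimum cut

## 1 Introduction

Community detection, synchronization and haplotype assembly all ask for hidden labels that can be observed only in relation to one another. Chen, Suh and Goldsmith [1] placed these tasks in one model. Each vertex $i$ of a graph carries a group element $x_i$, and each edge $(i,j)$ reports a noisy version of $x_i-x_j$. Their main recovery theorem [1, Theorem 4] is a guarantee for the maximum likelihood (ML) decoder that covers all connected graphs, finite alphabets and channels.

The difficulty in that theorem is combinatorial. Its hypothesis concerns cuts, which have two sides, whereas a wrong answer can split the vertices into as many as $M$ classes. The proof in [1] bridges the two by counting the wrong answers at each distance from the truth. This leaves two questions:

1. Can the counting be avoided?
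2. Is the $\log n$ term that it produces necessary?

### 1.1 Main Contributions

We show that the counting can be avoided, and that the $\log n$ term disappears with it. Charge half of each disagreeing edge to each of its endpoints. The Chernoff bound for a wrong answer then becomes a product with one factor per class, and the distributive law bounds the sum of these products in terms of a single sum over cuts.

The result is Theorem 2, which implies [1, Theorem 4] with its stated constants, including the Rényi and location-dependent versions. Its complete proof is the three steps of Appendix A, which invoke no outside result.

Two complements are not needed for that proof. Theorem 1 recovers the Erdős–Rényi guarantee of [1]. Theorem 3 shows that, for a natural class of channels, Theorem 2 has the right order on every graph. The necessary conditions of [1] are separate statements and are not reproved here.

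### 1.2 Related Work

Abbe et al. [2] treated binary labels, with a condition for general graphs in terms of the Cheeger constant. Chen and Goldsmith [3] treated larger alphabets under outlier noise.

The closest work is [1], whose proof is the only one of the general theorem that we know. It sorts the wrong answers by their number of disagreeing edges and bounds each group by a three-stage enumeration [1, Lemma 3]: first the labels used, then the vector of boundary sizes of the classes, and then the cuts having those sizes. The middle stage causes the term $8\log(2n)$. We take from [1] the Chernoff estimate and the idea of viewing each class as a cut. Our change is to sum the weights of the classes before fixing any boundary sizes, so that neither the sorting of wrong answers nor the enumeration lemma is needed.

Another route would be to count labelings by structural graph theory. The random contraction method of Karger and Stein [4] was applied to colorings with few bichromatic edges by Carlson et al. [5]. Cong and Xu [6] obtained sharp exponents for such counts, with fixed parameters, through tree packing and splitting off. These methods require an additional argument about graphs and introduce powers of $n$. Appendix A uses only the definitions and the fact that an edge has two endpoints.

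The devices we use are classical. Summing Chernoff bounds over competing codewords is standard in coding theory [7]. Discarding compatibility constraints in a sum of products is standard in contour and polymer estimates in statistical mechanics [8].

### 1.3 Terminology and Notation

For a graph $\mathcal G=(\mathcal V,\mathcal E)$ and a set $\mathcal S\subseteq\mathcal V$, let $\partial\mathcal S$ be the set of edges with exactly one endpoint in $\mathcal S$. Call $\mathcal S$ *nontrivial* if $\emptyset\ne\mathcal S\ne\mathcal V$. For $0<\alpha<1$, the Hellinger and Rényi divergences are defined by

$$
\int(\mathrm dP)^\alpha(\mathrm dQ)^{1-\alpha}
=1-(1-\alpha)\mathsf{Hel}_\alpha(P\|Q)
=e^{-(1-\alpha)D_\alpha(P\|Q)}.
$$

We write $\mathsf{KL}$ for the Kullback–Leibler divergence. Logarithms are natural.

### 1.4 Organization

Section 2 sets up the model. Sections 3 and 4 state the results for random and for general graphs. Section 5 gives an application, and Section 6 concludes. The three theorems are proved in the appendices.

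## 2 Problem Formulation and Key Metrics

### 2.1 Model

Let $\mathcal V=\{1,\dots,n\}$ with $n\ge2$. Let $\mathcal X$ be a group of order $M\ge2$, written additively but not necessarily abelian. Given an input $\boldsymbol x\in\mathcal X^n$, one observes independent variables

$$
y_{ij}\sim\mathbb P^{ij}_{x_i-x_j},\qquad (i,j)\in\mathcal E,\ i>j.
$$

The graph and the channels are known, and the channels may differ between edges.

The input can be identified only up to an *offset* $\boldsymbol x+l\cdot\mathbf 1=(x_i+l)_{i}$. The error probability of a decoder $\psi$ is therefore

$$
P_{\mathrm e}(\psi):=\max_{\boldsymbol x}\ \mathbb P_{\boldsymbol x}\{\psi(\boldsymbol y)\text{ is not an offset of }\boldsymbol x\}.
$$

The decoder $\psi_{\mathrm{ml}}$ returns any $\boldsymbol w$ that maximizes the likelihood $p(\boldsymbol y\mid\boldsymbol w)$.

### 2.2 Key Channel Metrics

Let $\mathsf{Hel}^{\min}_\alpha$ and $D^{\min}_\alpha$ be the smallest divergences between $\mathbb P^{ij}_l$ and $\mathbb P^{ij}_k$, over all $l\ne k$ and all edges. For a random graph, the minimum runs over all potential edges. Put

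$$
h:=\sup_{0<\alpha<1}(1-\alpha)\mathsf{Hel}^{\min}_\alpha,
\qquad
\beta:=1-h=\inf_{0<\alpha<1}\ \max_{(i,j),\ l\ne k}\int(\mathrm d\mathbb P^{ij}_l)^\alpha(\mathrm d\mathbb P^{ij}_k)^{1-\alpha}.
\tag{1}
$$

Then $\beta\le e^{-h}$ and $-\log\beta=\sup_\alpha(1-\alpha)D_\alpha^{\min}$.

## 3 Main Results: Erdős–Rényi Graphs

Suppose first that each pair of vertices is an edge independently with probability $p_{\mathrm{obs}}$.

**Theorem 1.** *Let $\delta>0$. If*

$$
h\cdot p_{\mathrm{obs}}n\ \ge\ (1+\delta)\log(2n)+2\log(M-1),
\tag{2}
$$

*then, on average over the graph,*

$$
\mathbb E\,P_{\mathrm e}(\psi_{\mathrm{ml}})\le\frac1{(2n)^{3\delta/4}-1}+3(2n)^{-\delta n/8}.
$$

*Proof.* See Appendix B. ∎

Under the same hypothesis, [1, Theorems 1 and 2] give the bound

$$
\frac1{(2n)^{\tilde\delta}-1}+\frac3{n^{10}-1}+Cn^{-c_1\delta n},
\qquad
\tilde\delta=\max\left\{\tfrac34\delta-\tfrac14\delta^2,\ \tfrac{\delta-1}2\right\}.
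$$

Since $0<\tilde\delta\le3\delta/4$, this follows from Theorem 1 with $C=3$ and $c_1=1/8$.

## 4 Main Results: General Graphs

### 4.1 Preliminaries: Key Graphical Metrics

Let $\mathcal G$ be connected, and let $\mathsf{mincut}$ be the least value of $|\partial\mathcal S|$ over nontrivial sets. The *cut-homogeneity exponent* of [1] is

$$
\tau^{\mathrm{cut}}:=\max_{k=1,2,\dots}\frac1k\log\big|\mathcal N(k\cdot\mathsf{mincut})\big|,
\qquad
\mathcal N(t):=\{\mathcal S\text{ nontrivial}:|\partial\mathcal S|\le t\}.
\tag{3}
$$

Both sides of a minimum cut are counted, so $\tau^{\mathrm{cut}}\ge\log2$. Admitting trivial sets or non-integer $k$ in (3) can only increase $\tau^{\mathrm{cut}}$, so Theorem 2 also holds under those conventions.

### 4.2 ML Decoding and a Minimax Lower Bound

**Theorem 2 (main theorem).** *For every connected graph,*

$$
P_{\mathrm e}(\psi_{\mathrm{ml}})\ \le\ M^2\,e^{4\tau^{\mathrm{cut}}}\,\beta^{\,\mathsf{mincut}}.
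\tag{4}
$$

*In particular, $P_{\mathrm e}(\psi_{\mathrm{ml}})\le\epsilon$ whenever*

$$
h\cdot\mathsf{mincut}\ \ge\ 4\tau^{\mathrm{cut}}+2\log M+\log(1/\epsilon).
\tag{5}
$$

*Proof.* See Appendix A. ∎

**Corollary 1** ([1, Theorems 4 and 5]). *Let $\mathcal G$ be connected and $\delta>0$. If*

$$
\sup_{0<\alpha<1}\left\{(1-\alpha)\mathsf{Hel}_\alpha^{\min}\right\}\cdot\mathsf{mincut}\ \ge\ 8\tau^{\mathrm{cut}}+(\delta+8)\log(2n)+4\log M,
$$

*then $P_{\mathrm e}(\psi_{\mathrm{ml}})\le1/((2n)^\delta-1)$. The same is true with $D_\alpha^{\min}$ in place of $\mathsf{Hel}_\alpha^{\min}$.*

*Proof.* Either hypothesis gives $\beta^{\mathsf{mincut}}\le e^{-8\tau^{\mathrm{cut}}}(2n)^{-\delta-8}M^{-4}$. The right side of (4) is then at most $(2n)^{-\delta-8}$. ∎

For comparison we record a lower bound, which uses the test inputs of [1, Appendix B]. Its hypothesis asks explicitly that some channel laws be close to $\mathbb P^{ij}_0$.

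**Theorem 3.** *Let $\mathcal G$ be connected, and let $\mathcal L$ be a set of $m\ge1$ nonzero labels. Suppose that $\mathsf{KL}(\mathbb P^{ij}_{\pm l}\|\mathbb P^{ij}_0)\le K$ for all $l\in\mathcal L$, both signs and all edges. If some decoder has $P_{\mathrm e}\le\epsilon$, where $0<\epsilon\le1/8$, then*

$$
12K\cdot\mathsf{mincut}\ \ge\ \tau^{\mathrm{cut}}+\log m+\log(1/\epsilon).
$$

*Proof.* See Appendix C. ∎

### 4.3 Interpretation and Discussion

1. **Tightness.** Suppose that $K=O(h)$ and $\log M=O(\tau^{\mathrm{cut}}+\log m)$. Then (5) is necessary up to a constant factor on every connected graph. The bounds in [1] can differ by a factor of order $\log n$ even for such channels.

2. **Graphs with a bottleneck.** Join two cliques of size $n/2$ by $c$ edges, where $1\le c\le n/(4\log(n+1))$. A set at Hamming distance $t$ from the nearest of the four unions of cliques has at least $tn/4$ boundary edges. Hence $\mathsf{mincut}=c$ and $|\mathcal N(kc)|\le4(n+1)^{4kc/n}\le4e^k$, so $\tau^{\mathrm{cut}}\le1+\log4$. For fixed $M$, the error vanishes as soon as $hc\to\infty$, whereas Corollary 1 needs $hc$ of order $\log n$.

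3. **Homogeneous graphs.** Whether $\tau^{\mathrm{cut}}=O(\log n)$ always holds is left open in [1]. A known theorem answers this: for each integer $k\ge1$, at most $n^{2k}$ cuts have size at most $k\cdot\mathsf{mincut}$ [4]. Thus $\tau^{\mathrm{cut}}\le\log(2n^2)$. If $\mathsf{mincut}$ is comparable to the average degree and $M$ is polynomial in $n$, it follows that order $n\log n/\mathsf{Hel}^{\min}_{1/2}$ measurements suffice. This remark is the only place where [4] is used.

## 5 Consequences for the Outlier Model

Let $y_{ij}$ equal $x_i-x_j$ with probability $p$, and be uniform on $\mathcal X$ otherwise. Consider the noisy regime $0<p\le1/M$, and put $a=p+(1-p)/M$ and $a'=(1-p)/M$. Taking $\alpha=1/2$ in (1), and all $M-1$ nonzero labels in Theorem 3, gives

$$
h\ge\big(\sqrt a-\sqrt{a'}\big)^2\ge\frac{p^2}{4a}\ge\frac{Mp^2}8,
\qquad
K=p\log\frac a{a'}\le2Mp^2.
$$

On every connected graph, the condition

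$$
Mp^2\cdot\mathsf{mincut}\ \gtrsim\ \tau^{\mathrm{cut}}+\log M+\log(1/\epsilon)
$$

is therefore necessary and sufficient, up to universal constants, for error at most $\epsilon\le1/8$.

## 6 Concluding Remarks

The general recovery theorem needs no enumeration of multiway partitions, because their Chernoff weights factor into weights of ordinary cuts. We have not optimized the constants in (5). The argument also says nothing about computing the ML estimate efficiently.

## Appendix A: Proof of Theorem 2

Write $c=\mathsf{mincut}$ and $\tau=\tau^{\mathrm{cut}}$. For $\boldsymbol u\in\mathcal X^n$, let $b(\boldsymbol u)$ be the number of edges $(i,j)$ with $u_i\ne u_j$.

**Step 1: the union bound.** Fix the input $\boldsymbol x$, and write a candidate as $w_i=x_i+u_i$. It is wrong exactly when $\boldsymbol u$ is nonconstant. Also, $w_i-w_j=x_i+(u_i-u_j)-x_j$ equals $x_i-x_j$ exactly when $u_i=u_j$. Markov's inequality, applied to the $\alpha$-th power of the likelihood ratio, and (1) give

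$$
\mathbb P_{\boldsymbol x}\{p(\boldsymbol y\mid\boldsymbol w)\ge p(\boldsymbol y\mid\boldsymbol x)\}
\le\inf_{0<\alpha<1}\prod_{(i,j)\in\mathcal E}\int(\mathrm d\mathbb P^{ij}_{w_i-w_j})^\alpha(\mathrm d\mathbb P^{ij}_{x_i-x_j})^{1-\alpha}
\le\beta^{b(\boldsymbol u)}.
$$

The $M$ offsets of $\boldsymbol u$ define the same event and have the same value of $b$. Therefore

$$
P_{\mathrm e}(\psi_{\mathrm{ml}})\le\frac1M\sum_{\boldsymbol u\text{ nonconstant}}\beta^{b(\boldsymbol u)}.
\tag{6}
$$

**Step 2: factoring over classes.** A nonconstant $\boldsymbol u$ is specified by the $r\ge2$ labels it uses and the nontrivial sets $\mathcal S_1,\dots,\mathcal S_r$ that carry them. Each edge counted by $b(\boldsymbol u)$ lies in exactly two of the boundaries $\partial\mathcal S_t$, and other edges lie in none. So

$$
\beta^{b(\boldsymbol u)}=\prod_{t=1}^r\beta^{|\partial\mathcal S_t|/2}.
$$

Now let the $r$ sets range independently over all nontrivial sets. This only adds nonnegative terms, and hence

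$$
\sum_{\boldsymbol u\text{ nonconstant}}\beta^{b(\boldsymbol u)}\le\sum_{r\ge2}\binom MrF^r\le\sum_{r\ge2}\frac{(MF)^r}{r!},
\qquad
F:=\sum_{\mathcal S\text{ nontrivial}}\beta^{|\partial\mathcal S|/2}.
\tag{7}
$$

**Step 3: a geometric series.** Put $\eta=Me^{2\tau}\beta^{c/2}$. The claim (4) is that $P_{\mathrm e}(\psi_{\mathrm{ml}})\le\eta^2$, so we may assume $\eta\le1$. Then $e^\tau\beta^{c/2}=\eta/(Me^\tau)\le1/4$.

Every nontrivial set satisfies $kc\le|\partial\mathcal S|<(k+1)c$ for some integer $k\ge1$. By (3), at most $e^{(k+1)\tau}$ sets do so for a given $k$. Thus

$$
MF\le M\sum_{k\ge1}e^{(k+1)\tau}\beta^{kc/2}=\frac{\eta}{1-e^\tau\beta^{c/2}}\le\frac43\eta.
$$

Substituting into (6) and (7), and using $\eta^r\le\eta^2$, we obtain

$$
P_{\mathrm e}(\psi_{\mathrm{ml}})\le\frac{\eta^2}M\sum_{r\ge2}\frac{(4/3)^r}{r!}\le\eta^2,
$$

because the last sum equals $e^{4/3}-7/3<2\le M$. This proves (4). The sufficiency of (5) follows from $\beta\le e^{-h}$. ∎

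## Appendix B: Proof of Theorem 1

Inequality (6) holds on every graph, connected or not, with $0^0=1$. Its right side is a sum over one representative $\boldsymbol u$ of each offset class. Choose a representative in which $0$ is a most frequent label. Let $s\in\{1,\dots,n-1\}$ be its number of nonzero entries, and let $N$ be the number of vertex pairs with different labels.

Pairs with exactly one zero label give $N\ge s(n-s)$. Each class has at most $n-s$ vertices, so each vertex disagrees with at least $s$ others, which gives $N\ge ns/2$. Hence

$$
N\ge ng_s,\qquad g_s:=s\max\{1-s/n,\ 1/2\}.
$$

Independence of the edges, (2) and $2g_s\ge s$ now yield

$$
\mathbb E\,\beta^{b(\boldsymbol u)}=(1-p_{\mathrm{obs}}h)^N\le e^{-hp_{\mathrm{obs}}ng_s}\le(2n)^{-(1+\delta)g_s}(M-1)^{-s}.
$$

There are at most $\binom ns(M-1)^s$ representatives with a given $s$. To bound the binomial coefficient, put $t=\min\{s,n-s\}$. Pairing $j$ with $t+1-j$ shows that $t!\ge t^{t/2}$. Since $(2z)^{1/z}$ decreases for $z\ge2$ and $n\ge2t\ge2$, we also have $(2n)^{t/n}\le2\sqrt t$. Consequently

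$$
\binom ns\le\frac{n^t}{t!}\le\left(\frac{2n}{2\sqrt t}\right)^t\le(2n)^{t(n-t)/n}\le(2n)^{g_s}.
$$

Finally, $g_s\ge3s/4$ for $s\le n/4$, and $g_s\ge s/2$ for all $s$. Therefore

$$
\mathbb E\,P_{\mathrm e}(\psi_{\mathrm{ml}})\le\sum_{s=1}^{n-1}(2n)^{-\delta g_s}\le\frac1{(2n)^{3\delta/4}-1}+\frac{(2n)^{-\delta n/8}}{1-(2n)^{-\delta/2}}.
$$

If $(2n)^{3\delta/4}\le2$, the claimed bound exceeds $1$ and there is nothing to prove. Otherwise the last denominator exceeds $1-2^{-2/3}>1/3$. ∎

## Appendix C: Proof of Theorem 3

We use two standard inequalities [9, Chapter 2].

- *Bretagnolle–Huber.* The two error probabilities of any test between $P$ and $Q$ sum to at least $\frac12e^{-\mathsf{KL}(P\|Q)}$.
- *Fano.* If each of $P_1,\dots,P_N$ can be identified with error at most $\epsilon$, then $(1-\epsilon)\log N\le\max_t\mathsf{KL}(P_t\|Q)+\log2$ for every probability measure $Q$.

Write $c=\mathsf{mincut}$. Let $\mathcal H_k$ consist of the inputs that equal some $l\in\mathcal L$ on a set $\mathcal S\in\mathcal N(kc)$ with $1\notin\mathcal S$, and equal $0$ elsewhere. Then $|\mathcal H_k|=m|\mathcal N(kc)|/2$. All members of $\mathcal H_k\cup\{\mathbf 0\}$ vanish at vertex $1$, so none is an offset of another. By independence, $\mathsf{KL}(\mathbb P_{\boldsymbol w}\|\mathbb P_{\mathbf 0})\le kcK$ for every $\boldsymbol w\in\mathcal H_k$.

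The first inequality, applied to a member of $\mathcal H_1$ and to $\mathbf 0$, gives $cK\ge\log\frac1{4\epsilon}\ge\log2$. Hence $\log(1/\epsilon)\le3cK$.

The second inequality, with $1-\epsilon\ge1/2$, gives

$$
\log m+\log|\mathcal N(kc)|\le2kcK+3\log2\qquad(k\ge1).
$$

Dividing by $k$ shows that $\tau^{\mathrm{cut}}\le5cK$. Taking $k=1$ and using $|\mathcal N(c)|\ge2$ shows that $\log m\le4cK$. Adding the three bounds proves the theorem. ∎
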